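\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[LAN for the mixed fractional Brownian motion]
{A short proof of local asymptotic normality for the mixed fractional
Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Chigansky and Kleptsyna on
the Local Asymptotic Normality (LAN) of a fractional Brownian motion with
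$H>\frac34$, observed continuously in white noise. Both the large time and
the small noise regimes are covered. The main step is a Hilbert--Schmidt
bound, obtained from Bessel's inequality, which reduces the computation of
the Fisher information to smooth perturbations of the spectral density. No
integral equation has to be solved.
\end{abstract}
\maketitle

\section{Introduction}

The Hurst parameter measures the strength of long range dependence, and its
estimation is a classical subject in time series analysis. The standard model
is the fractional Brownian motion (fBm) $B^H$, a continuous centered Gaussian
process with $B^H_0=0$ and
$$
\E (B^H_t-B^H_s)^2=|t-s|^{2H},\quad s,t\ge 0.
$$

A noiseless path of $\sigma B^H$ determines $H$ and $\sigma^2$ exactly. The
situation changes when the sample is the {\em mixed fBm}
\begin{equation}\label{mfBm}
X_t=\sigma B^H_t+\sqrt\eps\,B_t,\quad t\in[0,T],
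\end{equation}
where $B$ is a Brownian motion independent of $B^H$ and $\eps>0$ is known. For
$H>\frac34$ the law of $X$ is equivalent to that of $\sqrt\eps B$, see
\cite{Ch01}. Hence
$$
\theta=(H,\sigma^2)\in\Theta:=(\tfrac34,1)\times(0,\infty)
$$
can be estimated consistently only in a limit, such as $T\to\infty$ or
$\eps\to0$.

Chigansky and Kleptsyna \cite{CK} proved that the model is locally
asymptotically normal in both limits. They express the likelihood through the
solution of a Wiener--Hopf equation on a finite interval, reduce this equation
to a Hilbert boundary value problem, and estimate the solution together with
its first and second derivatives in $\theta$.

The purpose of this paper is to prove the same theorems by elementary Hilbert
space arguments. Section \ref{sec:lan} recalls the LAN property and Section
\ref{sec:main} states the results. Section \ref{sec:dis} relates the method to
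earlier work. The proofs occupy Sections \ref{sec:prev}--\ref{sec:sn}.

\section{The LAN property}\label{sec:lan}

Consider families of probability measures $(\P^n_\theta)$ with $\theta$ in an
open subset of $\Real^k$. The index $n$ will be either $T$ or $1/\eps$.

\begin{defn}
The family $(\P^n_\theta)$ is LAN at $\theta_0$ as $n\to\infty$, with
nonsingular $k\times k$ rate matrices $\phi_n$, if there are random vectors
$Z_n$ such that, under $\P^n_{\theta_0}$, $Z_n\Rightarrow N(0,\Id)$ and
\begin{equation}\label{LAN}
\log\frac{d\P^n_{\theta_0+\phi_nu}}{d\P^n_{\theta_0}}
=u^\top Z_n-\tfrac12|u|^2+o_\P(1),\quad u\in\Real^k.
\end{equation}
\end{defn}

Here $\Rightarrow$ denotes weak convergence and $o_\P(1)$ is a term which tends
to zero in probability. By H\'ajek's theorem \cite[Ch.~II, Theorem 12.1]{IKh},
the expansion \eqref{LAN} yields a local minimax lower bound for the risk of
every estimator, on the scale given by $\phi_n$.

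\section{Main results}\label{sec:main}

Let $\P^{T,\eps}_\theta$ be the law of \eqref{mfBm} on $C[0,T]$, and fix an
arbitrary point $\theta_0=(H_0,\sigma_0^2)\in\Theta$. The three theorems below
are Theorems 3.1, 3.2 and 3.4 in the arXiv version of \cite{CK}. The first is
stated in a slightly stronger form, which lets the local parameter vary with
$T$.

\subsection{Large time asymptotics}

The covariance of $\sigma B^H$ is $\int_0^s\int_0^tK_\theta(a-b)\,da\,db$,
where $K_\theta(\tau)=\sigma^2H(2H-1)|\tau|^{2H-2}$. With the convention
$\widehat x(\lambda)=\int x(t)e^{-\i\lambda t}dt$, the Fourier transform of
this kernel is
$$
\widehat K_\theta(\lambda)=\sigma^2a_H|\lambda|^{1-2H},\qquad
a_H=\Gamma(2H+1)\sin(\pi H).
$$
We call $f_\theta:=\eps+\widehat K_\theta$ the spectral density and put
\begin{equation}\label{I}
I(\theta,\eps)=\frac1{4\pi}\int_\Real
\nabla\log f_\theta(\lambda)\,\big(\nabla\log f_\theta(\lambda)\big)^\top
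d\lambda,
\end{equation}
where the gradient with respect to $\theta$ is a column vector.

\begin{thm}\label{thm1}
Fix $\eps>0$. The matrix $I=I(\theta_0,\eps)$ is finite and positive definite,
and $(\P^{T,\eps}_\theta)_{\theta\in\Theta}$ is LAN at $\theta_0$ as
$T\to\infty$, with the rate $T^{-1/2}I^{-1/2}$. Moreover, there are random
vectors $\Delta_T$ such that, under $\P^{T,\eps}_{\theta_0}$,
$\Delta_T\Rightarrow N(0,I)$ and
\begin{equation}\label{unif}
\log\frac{d\P^{T,\eps}_{\theta_0+u_T/\sqrt T}}{d\P^{T,\eps}_{\theta_0}}
=u_T^\top\Delta_T-\tfrac12u_T^\top Iu_T+o_\P(1)
\end{equation}
for every bounded family of vectors $u_T\in\Real^2$.
\end{thm}

\subsection{Small noise asymptotics}

Now let $T$ be fixed, and define
$$
M_\eps=\eps^{-1/(4H_0-2)}
\begin{pmatrix}1&-2\sigma_0^2\log\eps^{-1/(2H_0-1)}\\0&1\end{pmatrix}.
$$

\begin{thm}\label{thm2}
The family $(\P^{T,\eps}_\theta)_{\theta\in\Theta}$ is LAN at $\theta_0$ as
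$\eps\to0$, with any rate matrices $\phi_\eps$ for which
\begin{equation}\label{cond}
T\,\phi_\eps^\top M_\eps\,I(\theta_0,1)\,M_\eps^\top\phi_\eps
\xrightarrow[\eps\to0]{}\Id.
\end{equation}
\end{thm}

The last theorem concerns the case of a single unknown parameter.

\begin{thm}\label{thm3}
Let $r_\eps=\eps^{1/(4H_0-2)}\big(TI_{22}(\theta_0,1)\big)^{-1/2}$. As
$\eps\to0$,

\smallskip\noindent
1) the family $\big(\P^{T,\eps}_{(H,\sigma_0^2)}\big)_{H\in(3/4,1)}$ is LAN at
$H_0$ with the rate $\dfrac{(H_0-\frac12)\,r_\eps}{\sigma_0^2\log\eps^{-1}}$;

\smallskip\noindent
2) the family $\big(\P^{T,\eps}_{(H_0,\sigma^2)}\big)_{\sigma^2>0}$ is LAN at
$\sigma_0^2$ with the rate $r_\eps$.
\end{thm}

\section{A discussion}\label{sec:dis}

\subsection{On the information matrix}

Formula \eqref{I} goes back to Whittle \cite{W53}. In discrete time, LAN with
this information is studied in \cite{Dav73} and, under long memory, in
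\cite{CGLL}, which builds on the Toeplitz matrix estimates of \cite{D89}.
Triangular arrays, including the mixed fBm sampled at high frequency, are
treated in \cite{CM} and \cite{CS}. In continuous time, the boundary value
technique of \cite{CK} was applied to the mixed fractional Ornstein--Uhlenbeck
process in \cite{CZ}.

It is suggested in \cite[Section 4.1]{CK} that Whittle's formula should extend
to other Gaussian processes with stationary increments observed in white noise.
The proof of \eqref{unif} below applies to every such model which satisfies
conditions (A) and (B) of Section \ref{sec:suf}. These conditions require
neither integrability of the kernel nor smoothness of $f_\theta$ in $\lambda$.

\subsection{On the method of proof}

Several ingredients are classical. Lemma \ref{lem:gauss} is the usual expansion
of a Gaussian likelihood in the eigenvalues of the whitened covariance; compare
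\cite{Dav73}, \cite{CGLL} and \cite{CS}. Representing the whitened covariance
in a space weighted by the spectral density is standard in the theory of
equivalent Gaussian measures \cite{IR}. The bound \eqref{chr} is the familiar
comparison of Christoffel functions for two weights. Approximate
multiplicativity of truncated Toeplitz operators, and its extension from smooth
symbols by density, belong to the Szeg\H o theory \cite{GS}, \cite{Av88}.

The closest earlier work in spirit is that of Solev \cite{So78}, Ginovyan
\cite{Gi84} and Solev and Zerbet \cite{SZ01}, on likelihood expansions for
general stationary Gaussian processes. We have not determined whether their
hypotheses cover \eqref{mfBm}, and claim no priority for the extension mentioned
above. None of their results is used here. The contribution of this paper is
the short proof. It rests on the observation that the white noise bounds $f_\theta$
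from below, and that this alone makes a density argument possible, despite the
pole at the origin.

\subsection{On the joint and separate estimation}

The minimax rates implied by Theorems \ref{thm2} and \ref{thm3} differ by a
logarithmic factor, as explained in \cite{CK}. The role of non-diagonal rate
matrices in this effect was identified in \cite{BF18}. The idea of reducing
small noise to large time by self-similarity is taken from \cite{CK}. We rescale
the sample path instead of the integral equation, and $M_\eps$ then appears as
a multiple of the transposed Jacobian of a change of parameters.

\section{The proofs preview}\label{sec:prev}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and the
norm of the real space $L^2[0,T]$, whose elements are extended by zero to
$\Real$. The operator and Hilbert--Schmidt norms are denoted by $\|\cdot\|_\op$
and $\|\cdot\|_\HS$.

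We will use the following form of Parseval's identity. If
$g\in L^1(\Real)+L^2(\Real)$ is real and even, then its inverse Fourier
transform $\check g$ belongs to $C_0(\Real)+L^2(\Real)$, and
\begin{equation}\label{pars}
\int_0^T\!\!\int_0^T\check g(t-s)x(s)y(t)\,ds\,dt
=\frac1{2\pi}\int_\Real g\,\widehat x\,\overline{\widehat y}\,d\lambda,
\quad x,y\in L^2[0,T].
\end{equation}
This follows from Fubini's theorem for $g\in L^1$ and from Plancherel's theorem
for $g\in L^2$. The function $\widehat K_\theta$ lies in $L^1+L^2$: it is
integrable at the origin since $H<1$, and square integrable at infinity since
$H>\frac34$.

Under $\P^{T,\eps}_\theta$, the integrals $\int_0^Tx\,dX$ of step functions are
centered Gaussian with covariance $\langle A_\theta x,y\rangle$, where
$$
(A_\theta x)(t)=\eps x(t)+\int_0^TK_\theta(t-s)x(s)\,ds.
$$
The operator $A_\theta-\eps\,\Id$ is Hilbert--Schmidt, and by \eqref{pars}
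\begin{equation}\label{Aform}
\langle A_\theta x,y\rangle
=\frac1{2\pi}\int_\Real f_\theta\,\widehat x\,\overline{\widehat y}\,d\lambda.
\end{equation}
In particular, $A_\theta\ge\eps\,\Id$. Write $A$, $K$, $f$ for $A_{\theta_0}$,
$K_{\theta_0}$, $f_{\theta_0}$.

The likelihood ratio is determined by the operator
$A^{-1/2}A_\theta A^{-1/2}-\Id$, which is linear in the relative perturbation
$f_\theta/f-1$. To exploit this, let $L^2(f)$ be the complex Hilbert space with
the inner product
$$
\langle g,h\rangle_f=\frac1{2\pi}\int_\Real g\,\overline h\,f\,d\lambda,
$$
and let $\HH\subset L^2(f)$ consist of the real even functions. Define $Vx$ to
be the Fourier transform of $A^{-1/2}x$. By \eqref{Aform},
$\langle Vx,Vy\rangle_f=\langle x,y\rangle$, and by the Cauchy--Schwarz
inequality $|Vx(\lambda)|\le\sqrt{T/\eps}\,\|x\|$. Hence for each $h\in\HH$ the
formula
\begin{equation}\label{D}
\langle D_T(h)x,y\rangle=T^{-1/2}\langle h\,Vx,Vy\rangle_f
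\end{equation}
defines a bounded symmetric operator on $L^2[0,T]$, linear in $h$. Again by
\eqref{Aform},
\begin{equation}\label{white}
A^{-1/2}A_\theta A^{-1/2}-\Id=D_T\big(\sqrt T\,(f_\theta/f-1)\big)
\end{equation}
whenever $f_\theta/f-1\in\HH$.

We will show that the maps $h\mapsto D_T(h)$ are bounded from $\HH$ into the
Hilbert--Schmidt class, uniformly in $T$. This bound disposes of the Taylor
remainder in $\theta$. It also allows us to replace the singular function
$\nabla\log f_\theta$ by a smooth one with compact support, for which the limit
is computed directly.

\section{Proof of Theorem \ref{thm1}}\label{sec:lt}

In this section $\eps$ is fixed, $\P_\theta=\P^{T,\eps}_\theta$, and $\E$ is the
expectation under $\P_{\theta_0}$.

\subsection{Sufficient conditions}\label{sec:suf}

The proof of \eqref{unif} uses only two properties of the model.
\begin{itemize}
\item[(A)] Each $\widehat K_\theta$ is even, nonnegative and belongs to
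$L^1(\Real)+L^2(\Real)$.
\item[(B)] The entries of $\eta:=\nabla\log f_\theta|_{\theta=\theta_0}$ belong
to $\HH$, and
$$
\big\|f_{\theta_0+v}/f-1-v^\top\eta\big\|_f=o(|v|),\quad v\to0.
$$
\end{itemize}

Condition (A) was checked in Section \ref{sec:prev}. To check (B), take
$0<2\rho<\min(2-2H_0,\,4H_0-3)$. For $\theta$ in a small ball around $\theta_0$,
the first and second partial derivatives of $f_\theta(\lambda)$ in $\theta$ are
bounded by a constant times $|\lambda|^{1-2H}(1+\log^2|\lambda|)$, and hence by
a constant times
$$
m(\lambda)=|\lambda|^{1-2H_0}\max\big(|\lambda|^\rho,|\lambda|^{-\rho}\big).
$$
Since $f\ge\widehat K_{\theta_0}$ and $f\ge\eps$,
$$
\frac{m(\lambda)^2}{f(\lambda)}\le C
\begin{cases}
|\lambda|^{1-2H_0-2\rho},&|\lambda|\le1,\\
|\lambda|^{2-4H_0+2\rho},&|\lambda|>1.
\end{cases}
$$
The right hand side is integrable, so $m/f\in\HH$. We have $|\eta|\le Cm/f$ and,
by Taylor's formula, $|f_{\theta_0+v}/f-1-v^\top\eta|\le C|v|^2m/f$. This
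proves (B).

As $f\ge\eps$, the entries of $\eta$ are square integrable. Thus $I$ is finite
and
\begin{equation}\label{uIu}
\frac1{2\pi}\int_\Real(u^\top\eta)^2d\lambda=2u^\top Iu.
\end{equation}
It is positive definite, because
$$
u^\top\eta=\frac{\widehat K_{\theta_0}}f
\Big(u_1\big(a'_{H_0}/a_{H_0}-2\log|\lambda|\big)+u_2/\sigma_0^2\Big)
$$
vanishes almost everywhere only for $u=0$.

The theorem follows from the next two lemmas. The first is the key estimate,
and the second collects standard facts on Gaussian measures.

\begin{lem}\label{lem:key}
For every $h\in\HH$ and $T>0$,
\begin{equation}\label{bound}
\|D_T(h)\|_\HS\le\eps^{-1/2}\|h\|_f.
\end{equation}
Moreover, as $T\to\infty$,
\begin{equation}\label{limits}
\|D_T(h)\|_\op\to0\quad\text{and}\quad
\|D_T(h)\|_\HS^2\to\frac1{2\pi}\int_\Real h^2d\lambda.
\end{equation}
\end{lem}

\begin{lem}\label{lem:gauss}
For each $T$ there is a linear map $q_T$ from the symmetric Hilbert--Schmidt
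operators on $L^2[0,T]$ to $L^2(\P_{\theta_0})$, such that
$\E\,q_T(D)^2=\frac12\|D\|_\HS^2$ and, whenever $\|D\|_\op\le\frac12$,
\begin{equation}\label{cf}
\Big|\E e^{\i q_T(D)}-e^{-\frac14\|D\|_\HS^2}\Big|
\le C\|D\|_\op\|D\|_\HS^2.
\end{equation}
If, in addition, $D=A^{-1/2}A_\theta A^{-1/2}-\Id$, then
$\P_\theta\sim\P_{\theta_0}$ and
\begin{equation}\label{exp}
\E\Big|\log\frac{d\P_\theta}{d\P_{\theta_0}}-q_T(D)+\tfrac14\|D\|_\HS^2\Big|
\le C\|D\|_\op\big(\|D\|_\HS+\|D\|_\HS^2\big).
\end{equation}
Here $C$ is an absolute constant.
\end{lem}

Let us deduce Theorem \ref{thm1}. Define $\Delta_T$ to be the vector with the
entries $q_T(D_T(\eta_j))$, so that $u^\top\Delta_T=q_T(D_T(u^\top\eta))$. By
\eqref{uIu}, \eqref{limits} and \eqref{cf},
$$
\E e^{\i u^\top\Delta_T}\to e^{-\frac12u^\top Iu},\quad u\in\Real^2,
$$
that is, $\Delta_T\Rightarrow N(0,I)$.

In proving \eqref{unif} we may pass to subsequences and assume that $u_T\to u$.
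Put $\theta_T=\theta_0+u_T/\sqrt T$ and $h_T=\sqrt T(f_{\theta_T}/f-1)$. By (B),
$h_T\to u^\top\eta$ in $\HH$, and so by \eqref{bound}
$$
\|D_T(h_T)-D_T(u^\top\eta)\|_\HS\to0.
$$
Together with \eqref{limits} and \eqref{uIu}, this gives
$$
\|D_T(h_T)\|_\op\to0,\qquad\|D_T(h_T)\|_\HS^2\to2u^\top Iu,
$$
and also $\E\big(q_T(D_T(h_T))-u^\top\Delta_T\big)^2\to0$. In view of
\eqref{white}, the bound \eqref{exp} applies to $D_T(h_T)$ for large $T$, and
$$
\log\frac{d\P_{\theta_T}}{d\P_{\theta_0}}
=u^\top\Delta_T-\tfrac12u^\top Iu+o_\P(1).
$$
Since $\Delta_T$ is bounded in probability, $u$ can be replaced by $u_T$, which
proves \eqref{unif}. Taking $u_T=I^{-1/2}u$ and $Z_T=I^{-1/2}\Delta_T$ gives
\eqref{LAN}. \qed

\subsection{Proof of Lemma \ref{lem:key}}

\subsubsection{The uniform bound}

Let $(e_j)$ be an orthonormal basis of $L^2[0,T]$ and put $v_j=Ve_j$. Since
$v_j(\lambda)=\langle e_j,A^{-1/2}\cos(\lambda\,\cdot)\rangle
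-\i\langle e_j,A^{-1/2}\sin(\lambda\,\cdot)\rangle$ and $A\ge\eps\,\Id$,
\begin{equation}\label{chr}
\sum_j|v_j(\lambda)|^2
=\|A^{-1/2}\cos(\lambda\,\cdot)\|^2+\|A^{-1/2}\sin(\lambda\,\cdot)\|^2
\le T/\eps.
\end{equation}
The functions $v_j$ are orthonormal in $L^2(f)$. Hence, by \eqref{D}, Bessel's
inequality and \eqref{chr},
$$
T\|D_T(h)\|_\HS^2=\sum_{j,k}|\langle hv_j,v_k\rangle_f|^2
\le\sum_j\|hv_j\|_f^2\le\frac T\eps\,\|h\|_f^2.
$$
This is \eqref{bound}.

\subsubsection{The limits}

The quantities $\|D_T(h)\|_\op$, $\|D_T(h)\|_\HS$ and
$(\frac1{2\pi}\int h^2d\lambda)^{1/2}$ are seminorms in $h$, all bounded by
$\eps^{-1/2}\|h\|_f$. It therefore suffices to prove \eqref{limits} on a dense
subset of $\HH$. Since $f$ is locally integrable, we may assume that $h$ is real,
even, infinitely differentiable and compactly supported. Then
$\|D_T(h)\|_\op\le T^{-1/2}\sup|h|$ by \eqref{D}, which proves the first limit.

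For the second limit, let $\psi=\check h$, a real even Schwartz function. Let
$\Psi$ and $G$ be the integral operators on $L^2[0,T]$ with the kernels
$$
\psi(t-s)\quad\text{and}\quad
\eps\psi(t-s)+\int_\Real K(t-r)\psi(r-s)\,dr.
$$
The inverse Fourier transform of $fh$ is $\eps\psi+K*\psi$. Hence
$\langle Gx,y\rangle=\langle h\widehat x,\widehat y\rangle_f$ by \eqref{pars},
and so $\sqrt TD_T(h)=A^{-1/2}GA^{-1/2}$. The operator $R=G-A\Psi$ has the kernel
$$
R(t,s)=\int_{\Real\setminus[0,T]}K(t-r)\psi(r-s)\,dr.
$$
By Minkowski's inequality, $\|R(\cdot,s)\|\le\kappa_T\,b(s)$, where
$$
\kappa_T^2=\sup_{r\in\Real}\int_0^TK(t-r)^2dt,\qquad
b(s)=\int_{\Real\setminus[0,T]}|\psi(r-s)|\,dr.
$$
Here $\kappa_T^2=o(T)$. Indeed, $K\in C_0+L^2$, so for each $\delta>0$ it is the
sum of a square integrable function and a function bounded by $\delta$. (For the
fBm one has explicitly $\kappa_T^2=O(T^{4H_0-3})$.) Furthermore,
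$b\le\int|\psi|$ and
$$
\int_0^Tb(s)\,ds=\int_\Real\min(|\tau|,T)\,|\psi(\tau)|\,d\tau
\le\int_\Real|\tau\psi(\tau)|\,d\tau.
$$
Thus $\int_0^Tb^2ds$ is bounded in $T$, and consequently
$$
\|A^{-1}R\|_\HS\le\eps^{-1}\|R\|_\HS=o(\sqrt T).
$$
On the other hand,
$$
\frac1T\|\Psi\|_\HS^2=\int_{-T}^T\Big(1-\frac{|\tau|}T\Big)\psi(\tau)^2d\tau
\to\int_\Real\psi^2d\tau=\frac1{2\pi}\int_\Real h^2d\lambda.
$$
Using cyclicity of the trace, the symmetry of $\Psi$, and the inequality
$|\tr(PQ)|\le\|P\|_\HS\|Q\|_\HS$, we conclude that
$$
T\|D_T(h)\|_\HS^2=\tr\big[(A^{-1}G)^2\big]
=\tr\big[(\Psi+A^{-1}R)^2\big]=\|\Psi\|_\HS^2+o(T).
$$
This proves the second limit. \qed

\subsection{Proof of Lemma \ref{lem:gauss}}

As $A$ and $A_\theta$ are bounded, the map $x\mapsto\int_0^Tx\,dX$ extends from
step functions to a continuous linear map from $L^2[0,T]$ into
$L^2(\P_{\theta_0}+\P_\theta)$. Put $\xi(x)=\int_0^T(A^{-1/2}x)\,dX$. Under
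$\P_{\theta_0}$ this is a centered Gaussian family with covariance
$\langle x,y\rangle$, which does not depend on the choice of $\theta$.

Define $q_T(D)$ as one half of the double Wiener--It\^o integral of the kernel
of $D$ with respect to $\xi$. This map is linear. If $(e_j)$ is an orthonormal
eigenbasis of $D$ with the eigenvalues $d_j$, and $\xi_j=\xi(e_j)$, then
\begin{equation}\label{q}
q_T(D)=\frac12\sum_jd_j(\xi_j^2-1),
\end{equation}
see \cite[Section 2.7]{NP}. The variables $\xi_j$ are independent and standard
normal under $\P_{\theta_0}$, so $\E q_T(D)^2=\frac12\sum_jd_j^2$. When all
$|d_j|\le\frac12$,
$$
\E e^{\i q_T(D)}=\exp\Big(-\frac12\sum_j\big(\log(1-\i d_j)+\i d_j\big)\Big)
=\exp\Big(-\frac14\sum_jd_j^2+O\Big(\sum_j|d_j|^3\Big)\Big).
$$
This implies \eqref{cf}, since $|e^z-e^w|\le|z-w|$ in the left half-plane.

Now let $D=A^{-1/2}A_\theta A^{-1/2}-\Id$. Under $\P_\theta$ the variables
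$\xi_j$ are independent with the laws $N(0,1+d_j)$. They generate the Borel
$\sigma$-algebra of $C[0,T]$ up to null sets of $\P_{\theta_0}+\P_\theta$,
because
$$
X_t=\sum_j\langle A^{1/2}\mathbf 1_{[0,t]},e_j\rangle\,\xi_j
\quad\text{in }L^2(\P_{\theta_0}+\P_\theta).
$$
Kakutani's theorem \cite{Ka48} states that two infinite product measures with
equivalent factors are equivalent if the product of the Hellinger affinities of
the factors is positive. The density is then the almost surely convergent
product of the densities of the factors. In our case the affinities are
$(1+d_j)^{1/4}(1+d_j/2)^{-1/2}=1-O(d_j^2)$, and $\sum_jd_j^2<\infty$. Hence
$\P_\theta\sim\P_{\theta_0}$ and
$$
\log\frac{d\P_\theta}{d\P_{\theta_0}}
=\frac12\sum_j\Big(\frac{d_j}{1+d_j}\,\xi_j^2-\log(1+d_j)\Big).
$$
By \eqref{q}, the expression under the absolute value in \eqref{exp} equals
$$
-\frac12\sum_j\frac{d_j^2}{1+d_j}(\xi_j^2-1)
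+\frac12\sum_j\Big(\frac{d_j}{1+d_j}-\log(1+d_j)+\frac{d_j^2}2\Big).
$$
The first sum is centered, with variance at most
$C\sum_jd_j^4\le C\|D\|_\op^2\|D\|_\HS^2$. The second is bounded in absolute
value by $C\sum_j|d_j|^3\le C\|D\|_\op\|D\|_\HS^2$. This proves \eqref{exp}.
\qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec:sn}

In this section $T$ is fixed and $I=I(\theta_0,1)$. Put
$c=\eps^{1/(2H_0-1)}$, $\ell=\log c^{-1}$ and $S=T/c$, so that
$$
M_\eps^\top=c^{-1/2}\begin{pmatrix}1&0\\-2\sigma_0^2\ell&1\end{pmatrix}.
$$

\subsection{The key lemma}

\begin{lem}\label{lem:scale}
Let $k\in\{1,2\}$, and let $\phi_\eps$ be $2\times k$ matrices which satisfy
\eqref{cond} with the $k\times k$ identity matrix as the limit. Then there are
random vectors $Z_\eps$ in $\Real^k$ such that, under $\P^{T,\eps}_{\theta_0}$
as $\eps\to0$, $Z_\eps\Rightarrow N(0,\Id)$ and
$$
\log\frac{d\P^{T,\eps}_{\theta_0+\phi_\eps u}}{d\P^{T,\eps}_{\theta_0}}
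=u^\top Z_\eps-\tfrac12|u|^2+o_\P(1),\quad u\in\Real^k.
$$
\end{lem}

\begin{proof}
The transformation $Y_t=(\eps c)^{-1/2}X_{ct}$, $t\in[0,S]$, is a homeomorphism
of $C[0,T]$ onto $C[0,S]$. By self-similarity of $B^H$ and $B$, it carries
$\P^{T,\eps}_\theta$ to $\P^{S,1}_{\widetilde\theta}$, where
$$
\widetilde\theta=\big(H,\ \sigma^2c^{2H-1}/\eps\big)
=\big(H,\ \sigma^2e^{-2\ell(H-H_0)}\big).
$$
The point $\theta_0$ is fixed by this change of parameters, and therefore
\begin{equation}\label{same}
\frac{d\P^{T,\eps}_\theta}{d\P^{T,\eps}_{\theta_0}}(X)
=\frac{d\P^{S,1}_{\widetilde\theta}}{d\P^{S,1}_{\theta_0}}(Y).
\end{equation}

Let $U_\eps=\sqrt TM_\eps^\top\phi_\eps$. By assumption
$U_\eps^\top IU_\eps\to\Id$, and since $I$ is positive definite, the matrices
$U_\eps$ are bounded. Hence
$$
v:=\phi_\eps u=T^{-1/2}(M_\eps^\top)^{-1}U_\eps u=O(c^{1/2}\ell),
$$
and in particular $\ell v\to0$. For $\theta=\theta_0+v$, expanding the
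exponential gives
$$
\widetilde\theta-\theta_0
=\begin{pmatrix}v_1\\v_2-2\sigma_0^2\ell v_1\end{pmatrix}+O(\ell^2|v|^2)
=c^{1/2}M_\eps^\top v+O(c\,\ell^4).
$$
Thus $\sqrt S(\widetilde\theta-\theta_0)=U_\eps u+O(c^{1/2}\ell^4)=U_\eps u+o(1)$.
Since $S\to\infty$, we can apply \eqref{unif} with unit noise intensity, and the
logarithm of \eqref{same} equals
$$
u^\top U_\eps^\top\Delta_S(Y)-\tfrac12u^\top U_\eps^\top IU_\eps u+o_\P(1).
$$
Set $Z_\eps=U_\eps^\top\Delta_S(Y)$. Along any subsequence on which $U_\eps$
converges, its limit $U$ satisfies $U^\top IU=\Id$, and so
$Z_\eps\Rightarrow N(0,\Id)$. As $U_\eps$ is bounded, this convergence holds for
the whole family.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

This is Lemma \ref{lem:scale} with $k=2$. \qed

\subsection{Proof of Theorem \ref{thm3}}

We apply Lemma \ref{lem:scale} with $k=1$, noting that
$r_\eps=c^{1/2}(TI_{22})^{-1/2}$. The rate in part 1) equals
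$r_\eps/(2\sigma_0^2\ell)$, and for
$\phi_\eps=\big(r_\eps/(2\sigma_0^2\ell),\,0\big)^\top$,
$$
\sqrt TM_\eps^\top\phi_\eps
=I_{22}^{-1/2}\big(1/(2\sigma_0^2\ell),\,-1\big)^\top
\to I_{22}^{-1/2}(0,-1)^\top.
$$
For part 2) take $\phi_\eps=(0,r_\eps)^\top$, so that
$\sqrt TM_\eps^\top\phi_\eps=I_{22}^{-1/2}(0,1)^\top$. In both cases the left
hand side of \eqref{cond} tends to $1$, and the lemma applies. \qed

\end{document}
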